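\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\eps}{\epsilon}

\title{Two Greedy Passes Beat the Folklore Algorithm\\ for Dynamic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roghani, Saberi and Wajc proved that a $1.999999$-approximate matching in a fully dynamic general graph can be maintained deterministically in $O(m^{3/8})$ worst-case update time. We give a short proof of this theorem, with ratio $9/5+\eps$ and update time $O(m^{1/4}\log m)$.

Our matching sparsifier is built by two greedy passes. A counting argument shows that it keeps a better-than-two-approximate matching through a long sequence of updates, without any repair. The dynamic algorithm therefore just recomputes the sparsifier, and a matching in it, in the background. Apart from balanced search trees, we rely only on the Tutte--Berge formula and a static approximate matching algorithm.
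\end{abstract}

\section{Introduction}

In the dynamic matching problem, edges of an $n$-node graph are inserted and deleted one at a time, and we must keep a large matching throughout. The folklore solution keeps a maximal matching by rescanning the neighbors of any node that loses its partner. It is deterministic and $2$-approximate, and it spends $O(n)$ time per update in the worst case. Roghani, Saberi and Wajc~\cite{RSW} showed that a deterministic algorithm can improve on both bounds at once. This paper gives an elementary proof of their result.

\subsection{Results}

Throughout, $m$ is the \emph{current} number of edges, and the graph need not be bipartite.

\begin{thm}[\cite{RSW}]\label{thm:rsw}
A $1.999999$-approximate maximum matching in a dynamic graph can be maintained deterministically, spending $O(m^{3/8})$ time on every update.
\end{thm}

We prove it in the following stronger form.

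\begin{thm}\label{thm:main}
For every constant $\eps>0$, a $(9/5+\eps)$-approximate maximum matching in a dynamic graph can be maintained deterministically, spending $O(m^{1/4}\log m)$ time on every update.
\end{thm}

The contribution is the proof, since better bounds are already known (Table~\ref{table}).

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Ratio & Update time & Sparsifier & Reference\\
\midrule
$1.999999$ & $O(m^{3/8})$ & kernel and dynamic bipartite matchings & Roghani et al.~\cite{RSW}\\
$3/2+\eps$ & $O(m^{1/4})$ & EDCS, repaired after each update & Grandoni et al.~\cite{GSSU}\\
$3/2+\eps$ & $n^{1/2+o(1)}$ & damaged EDCS, rebuilt in batches & Kiss~\cite{Kiss}\\
$9/5+\eps$ & $O(m^{1/4}\log m)$ & two greedy passes, never repaired & this paper\\
\bottomrule
\end{tabular}
\caption{Deterministic worst-case algorithms that beat the folklore algorithm ($\eps$ is constant).}\label{table}
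\end{table}

\subsection{The Approach in a Nutshell}

\noindent\textbf{Two passes.}
Let $k\approx m^{1/4}$. The first pass keeps an edge if both endpoints have fewer than $2k$ kept edges. This gives a \emph{kernel}~\cite{BHI}, which in general is only about $2$-approximate. The second pass keeps an edge if one endpoint has fewer than $2k$ kept edges and the other has fewer than $3k$. Call the result $J$.

\medskip\noindent\textbf{One count.}
We pad $J$ with parallel copies of the available edges of an optimal matching, keeping all degrees at most $3k$. The padded graph has about $5k/3$ edges per optimal edge, and it has a matching containing about a $1/(3k)$ fraction of its edges. This gives the ratio $9/5$. The argument only counts edges, so each update costs it just one edge, or about $1/k$ of a matched edge.

\medskip\noindent\textbf{No repairs.}
Computing $J$ takes $O(k|J|)$ steps, and $J$ tolerates $\eps|J|$ updates. Likewise, computing a near-maximum matching $M$ in the updated $J$ takes $O(k|M|)$ steps, and $M$ tolerates $\eps|M|$ updates. So it suffices to repeat both computations forever, at $O(k)$ steps per update. One scheduling lemma handles both.

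\subsection{Related Work}

\noindent\textbf{Earlier proofs.}
The proof in~\cite{RSW} classifies the short augmenting paths of a nearly tight kernel. It then augments the kernel using many copies of a dynamic bipartite algorithm~\cite{BS15}, driven by approximate degrees and a recourse reduction. Kiss~\cite{Kiss} uses a damaged \emph{edge-degree constrained subgraph} (EDCS), expander-based vertex sparsification, and a batching framework.

The simplest earlier proof we know is by Grandoni, Schwiegelshohn, Solomon and Uzrad~\cite{GSSU}. They repair an EDCS along alternating paths, using lazily refreshed degree estimates. They also import three results: Solomon's degree reduction~\cite{Sol}, the dynamic algorithm of Gupta and Peng~\cite{GP}, and the theorem that an EDCS of a general graph contains a large matching~\cite{BS16}. The simplified proof of that theorem, by Assadi and Bernstein~\cite{AB}, uses a random bipartition, Chernoff bounds and the Lov\'asz Local Lemma. Our proof needs no EDCS theorem, no repair procedure and no degree estimates. It calls no other dynamic matching algorithm, and it proves the degree reduction it needs in one paragraph.

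\medskip\noindent\textbf{Ideas we borrow.}
Adding edges between high- and low-degree nodes of a kernel is the strategy of~\cite{RSW}. Augmenting a maximal solution by a greedy or maximal $b$-matching appears in two-pass streaming algorithms~\cite{KMM,ABR}, and in the dynamic bipartite algorithm of Bhattacharya, Henzinger and Nanongkai~\cite{BHN}. Padding with parallel edges comes from the analysis of kernels via Vizing's theorem; see~\cite{Arar} and~\cite[Appendix B]{RSW}. There the padding is limited by the sum of two degrees, while here it is limited only by their maximum. Our \emph{core} is Solomon's sparsifier~\cite{Sol}. Lazy recomputation of a matching is due to~\cite{GP}. Sparsifiers that survive deletions, and their lazy rebuilding, appear in~\cite{AB,Kiss,BK}. What we add is the two-pass rule, its analysis under updates, and the resulting algorithm.

\section{Preliminaries}

\noindent\textbf{Problem statement.}
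The input is a simple graph, initially empty, and $G_t$ is this graph after $t$ updates. We identify a graph with its edge set, and write $\mu(G)$ for its maximum matching size. Let $m_t:=|G_t|$ and $\mu_t:=\mu(G_t)$. A matching $M\subseteq G$ is \emph{$\alpha$-approximate} if $\mu(G)\le\alpha|M|$. We fix a constant $0<\eps\le10^{-3}$, on which bounds on time and steps may depend.

\medskip\noindent\textbf{Matching theory basics.}
An update changes $\mu$ by at most one. A graph $G$ of maximum degree at most $D$ has at most $2D\mu(G)$ edges, because the nodes of a maximum matching touch every edge. We use two classical results.

\begin{prop}[Tutte--Berge formula; see \cite{LP}]\label{prop:tb}
Every multigraph $\Gamma$ has a set of nodes $U$ with $\mu(\Gamma)=|U|+\sum_{Q}\lfloor|Q|/2\rfloor$, where $Q$ ranges over the node sets of the components of $\Gamma-U$.
\end{prop}

\begin{prop}[\cite{MV,DP}]\label{prop:static}
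For constant $\eps>0$, a $(1+\eps)$-approximate matching in a static graph can be computed deterministically in linear time.
\end{prop}

\noindent\textbf{Data structures.}
Dictionaries are balanced search trees. We update them by copying the search path, so an old root remains a valid \emph{snapshot}~\cite{ST}. A \emph{step} is an elementary operation or a dictionary operation. Our dictionaries have $O(m)$ entries, so a step takes $O(\log m)$ worst-case time. The output matching is held in a dictionary, which, as in~\cite{GP}, is occasionally replaced by one prepared in the background.

\section{Augmenting a Kernel Greedily}\label{sec:static}

In this section we build the sparsifier of a fixed graph $G$ and show that it withstands updates.

\medskip\noindent\textbf{Notation and parameters.}
Let $G$ have $m$ edges, and let $k\ge\max\{m,1\}^{1/4}/\eps$ be an integer. Suppose each node $v$ has numbered its edges $1,\dots,\deg_G(v)$ in some order. The \emph{rank} of an edge is the larger of its two numbers, and the \emph{core} consists of the edges of rank at most $k^2$. A node is \emph{heavy} if its degree in $G$ exceeds $k^2$. Thus the core has maximum degree at most $k^2$, and every edge outside it has a heavy endpoint. Algorithm~\ref{alg} reads only the core.

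\begin{algorithm}[h]
\caption{\textsc{sparsify}$(G,k)$}\label{alg}
\begin{algorithmic}[1]
\State $J\gets\emptyset$
\For{each core edge $uv$}\Comment{first pass}
\State add $uv$ to $J$ if $\max\{\deg_J(u),\deg_J(v)\}<2k$
\EndFor
\For{each core edge $uv\notin J$}\Comment{second pass}
\State add $uv$ to $J$ if $\min\{\deg_J(u),\deg_J(v)\}<2k$ and $\max\{\deg_J(u),\deg_J(v)\}<3k$
\EndFor
\State \Return $J$
\end{algorithmic}
\end{algorithm}

Let $F$ be the set of nodes with degree $2k$ after the first pass. Let $d(v)\le 3k$ be the final degree of $v$ in $J$, and call $v$ \emph{saturated} if $d(v)=3k$.

\begin{obs}\label{obs}
The following hold.
\begin{enumerate}
\item[(i)] Each edge added in the second pass has exactly one endpoint in $F$, and $d(v)\le2k$ for $v\notin F$.
\item[(ii)] Each core edge outside $J$ has an endpoint in $F$. Moreover, it has a saturated endpoint, or both its endpoints have $d\ge2k$.
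\item[(iii)] The core has at most $(k+1)|J|$ edges.
\end{enumerate}
\end{obs}
\begin{proof}
Degrees only grow, so an edge rejected by the first pass has an endpoint in $F$. If the second pass adds it, then its other endpoint had degree below $2k$ at that moment. This gives (i). If the second pass rejects it, the failed test gives (ii). Finally, $2k|F|\le2|J|$, so by (ii) at most $k^2|F|\le k|J|$ core edges lie outside $J$.
\end{proof}

\subsection{Three short lemmas}

The first lemma turns a count of edges into a matching. It is the only place where odd cycles matter.

\begin{lem}\label{lem:count}
Let $\Gamma$ be a loopless multigraph of maximum degree at most $D$, in which the pairs of nodes joined by more than one edge are disjoint. Then $\Gamma$ has at most $(D+1)\mu(\Gamma)$ edges.
\end{lem}
\begin{proof}
Take $U$ from Proposition~\ref{prop:tb}. At most $D|U|$ edges touch $U$, and a component $Q$ of even size contains at most $D|Q|/2$ edges. In a component $Q$ of odd size, some node has no parallel edges inside $Q$, and hence has degree at most $|Q|-1$ there. So $Q$ contains at most $\frac12\big(D(|Q|-1)+|Q|-1\big)=(D+1)\lfloor|Q|/2\rfloor$ edges. Summing these bounds proves the lemma.
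\end{proof}

To count the edges of $J$, we divide each of them between its endpoints. A first-pass edge gives $1/2$ to each endpoint. A second-pass edge gives $2/3$ to its endpoint in $F$ and $1/3$ to the other. Let $c(v)$ be the total \emph{credit} that $v$ receives. Then $\sum_vc(v)=|J|$, and
\begin{equation}\label{eq:credit}
c(v)=k+\tfrac23\big(d(v)-2k\big)\ \text{ for } v\in F,\qquad\qquad c(v)\ge\tfrac13d(v)\ \text{ for all }v.
\end{equation}

\begin{lem}\label{lem:credit}
\textup{(a)} Every node $v$ has $c(v)+3k-d(v)\ge5k/3$. In particular, a saturated node has credit at least $5k/3$.
\textup{(b)} Every core edge $uv\notin J$ has $c(u)+c(v)\ge5k/3$.
\end{lem}
\begin{proof}
For (a), we show that $d(v)-c(v)\le4k/3$. If $v\in F$, then $d(v)-c(v)=(d(v)+k)/3$ and $d(v)\le3k$. Otherwise $d(v)-c(v)\le2d(v)/3$ and $d(v)\le2k$.

For (b), if an endpoint is saturated we apply (a). Otherwise, by Observation~\ref{obs}(ii), one endpoint lies in $F$ and the other has $d\ge2k$. By~\eqref{eq:credit}, their credits are at least $k$ and $2k/3$.
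\end{proof}

It remains to account for the edges outside the core. Each has a heavy endpoint, and only the unsaturated heavy nodes can be short of credit.

\begin{lem}\label{lem:heavy}
At most $\eps|J|/k$ heavy nodes are unsaturated.
\end{lem}
\begin{proof}
The number of heavy nodes is $h\le2m/k^2\le2\eps^4k^2$. Suppose some heavy node $u$ is unsaturated, and consider the edges it numbers $1,\dots,k^2$. At most $h$ of them lead to heavy nodes, and all the others are core edges. Fewer than $3k\le3\eps k^2$ of them are in $J$. So at least $k^2/2$ of them are core edges outside $J$. By Observation~\ref{obs}(ii), each of these leads to a node with $d\ge2k$. Summing degrees gives $2|J|\ge k^3$, and hence $h\le4\eps^4|J|/k\le\eps|J|/k$.
\end{proof}

\subsection{The sparsifier withstands updates}

\begin{thm}\label{thm:robust}
Let $G'$ be obtained from $G$ by any $\tau$ updates. Let $H\subseteq G'$ be obtained from $J$ by the same updates, where deleting an absent edge has no effect. Then
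\[
\mu(G')\le(9/5+4\eps)\,\mu(H)+\tau/k.
\]
\end{thm}
\begin{proof}
Let $M^*$ be a maximum matching of $G'$. For $uv\in M^*$, define
\[
p(uv):=3k-\max\{d(u),d(v)\}\ \text{ if } uv\in H,\qquad\qquad p(uv):=0\ \text{ otherwise.}
\]
Form a multigraph from $J\cap H$ by adding $p(e)$ copies of each $e\in M^*$. It uses only edges of $H$, its degrees are at most $3k$, and only edges of the matching $M^*$ are repeated. Since $|J\cap H|\ge|J|-\tau$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:count}
Z:=(3k+1)\mu(H)+\tau\ \ge\ |J|+\sum_{e\in M^*}p(e)\ \ge\sum_{uv\in M^*}\big(c(u)+c(v)+p(uv)\big).
\end{equation}
We claim that each $uv\in M^*$ with no unsaturated heavy endpoint contributes at least $5k/3$ to the last sum.
\begin{itemize}
\item If $uv\in H$, apply Lemma~\ref{lem:credit}(a) to the endpoint with larger $d$.
\item If $uv\notin H$, then $uv$ was never updated, since its last update would have been an insertion. So $uv\in G\setminus J$. If it is a core edge, apply Lemma~\ref{lem:credit}(b). If not, it has a heavy endpoint, which is saturated, and we apply Lemma~\ref{lem:credit}(a).
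\end{itemize}
By Lemma~\ref{lem:heavy} and~\eqref{eq:count}, the claim covers all but $\eps|J|/k\le\eps Z/k$ edges of $M^*$. Therefore, using $k\ge1/\eps$,
\[
|M^*|\le\Big(\frac35+\eps\Big)\frac Zk\le\Big(\frac35+\eps\Big)\Big((3+\eps)\mu(H)+\frac\tau k\Big)\le\Big(\frac95+4\eps\Big)\mu(H)+\frac\tau k.\qedhere
\]
\end{proof}

\section{Sparsifier Maintenance}\label{sec:dynamic}

In this section we keep a recent sparsifier available at all times. Let $k_t:=\lceil\max\{m_t,1\}^{1/4}/\eps\rceil$.

\subsection{Background jobs}

A \emph{job} repeats a static computation forever, and each repetition is a \emph{run}. A run that starts at time $\sigma$ is allowed $\lceil Ck_\sigma/\eps\rceil$ steps after each update, beginning with update $\sigma$. Here $C$ is a constant fixed later. If the run needs more steps, it \emph{pauses} until the next update. When it finishes it \emph{publishes} its result, and the next run starts after the next update. At time $0$, a run on the empty graph publishes the empty set.

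\begin{lem}\label{lem:job}
Suppose that each run of a job takes at most $Ck_\sigma\max\{|X_\sigma|,1\}$ steps, where $\sigma$ is its starting time and $X_\sigma$ is some subset of $G_\sigma$. Then the following hold at every time $t$.
\begin{enumerate}
\item[(a)] A run that is active at time $t$ has $m_\sigma\le2m_t$, so the job spends $O(k_t)$ steps on update $t$.
\item[(b)] Let the last published run have started at time $s$. Then $t-s\le4\eps|X_\sigma\cap G_t|$ for some run with starting time $\sigma\in[s,t]$.
\end{enumerate}
\end{lem}
\begin{proof}
A run that starts at time $\sigma$ pauses at most $\eps|X_\sigma|\le\eps m_\sigma$ times. So if it is active at time $t$, then $m_t\ge(1-\eps)m_\sigma$, which gives (a).

For (b), at each of the times $s,\dots,t$ the job pauses, except for the one time at which the run started at $s$ finishes. These $t-s$ pauses belong to that run and its successor. One of the two runs, say the one started at $\sigma$, accounts for at least half of them. Hence
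\[
t-s\le2\eps|X_\sigma|\le2\eps\big(|X_\sigma\cap G_t|+(t-s)\big),
\]
and rearranging gives (b).
\end{proof}

\subsection{The sparsifier job}

We maintain the edge numberings of Section~\ref{sec:static} as follows. An inserted edge takes the next free number at each endpoint. When an edge is deleted, each endpoint moves its last edge into the vacated number, unless the deleted edge was itself last. An update thus affects the ranks of at most three edges. So in $O(1)$ steps per update we can maintain the numberings, together with a dictionary of all edges sorted by rank. For every $k$, the core is a prefix of this dictionary. We also append each update to a log.

A run of the \emph{sparsifier job} that starts at time $\sigma$ takes a snapshot of the sorted dictionary. It computes $J_\sigma:=\textsc{sparsify}(G_\sigma,k_\sigma)$, and publishes it with a pointer to position $\sigma$ of the log. By Observation~\ref{obs}(iii), this takes $O(k_\sigma|J_\sigma|+1)$ steps. So for large enough $C$, Lemma~\ref{lem:job} applies with $X_\sigma=J_\sigma$.

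\begin{lem}\label{lem:sparsifier}
Let $J_s$ be the last sparsifier published by time $r$, and let $H_r\subseteq G_r$ be the result of applying updates $s+1,\dots,r$ to it. Then $H_r$ can be listed in $O(k_r\mu_r+1)$ steps, and
\[
(1-48\eps)\,\mu_r\le(9/5+4\eps)\,\mu(H_r).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:job}(b), $r-s\le4\eps|J_\sigma\cap G_r|$ for some $\sigma\in[s,r]$. In particular $r-s\le4\eps m_r$, so the values $k_s,\dots,k_r$ are within a factor of two of each other. The graph $J_\sigma\cap G_r$ has maximum degree at most $3k_\sigma$, so it has at most $6k_\sigma\mu_r\le12k_s\mu_r$ edges. Hence
\[
r-s\le48\eps k_s\mu_r.
\]
Theorem~\ref{thm:robust}, with $\tau=r-s$, now gives the stated inequality. Similarly, $|J_s|\le|J_s\cap G_r|+(r-s)\le7k_s\mu_r$. So copying $J_s$ and replaying the log takes $O(k_r\mu_r+1)$ steps.
\end{proof}

\section{Putting it Together: Beating Two}

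\begin{proof}[Proof of Theorems~\ref{thm:rsw} and~\ref{thm:main}]
After each update we adjust the dictionaries and the log, advance the sparsifier job, and then advance a second job, the \emph{matching job}.

A run of the matching job that starts at time $r$ lists $H_r$ and computes a $(1+\eps)$-approximate matching $M_r$ of it, by Proposition~\ref{prop:static}. It then goes through $M_r$, copying each edge that is still in the graph into a new dictionary. Finally, it publishes this dictionary as the output $M^{\mathrm{out}}$. Whenever an edge is deleted from the graph, we immediately remove it from $M^{\mathrm{out}}$ and from the dictionary being filled. Thus $M^{\mathrm{out}}$ is always a matching of the current graph.

\medskip\noindent\textbf{Running time.}
By Lemma~\ref{lem:sparsifier}, a run of the matching job takes $O(k_r\mu_r+1)$ steps, and the hidden constant does not depend on $C$. So we can fix $C$ such that Lemma~\ref{lem:job} applies to this job as well, with $X_r$ a maximum matching of $G_r$. By part (a) of that lemma, update $t$ costs $O(k_t)$ steps in total. This is $O(m^{1/4}\log m)$ time, in the worst case.

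\medskip\noindent\textbf{Approximation ratio.}
Suppose the output at time $t$ comes from the run that started at time $r$. Each set $X_\sigma\cap G_t$ is a matching of $G_t$, so Lemma~\ref{lem:job}(b) gives $t-r\le4\eps\mu_t$. Consequently $\mu_r\ge(1-4\eps)\mu_t$ and $|M_r|\le|M^{\mathrm{out}}|+4\eps\mu_t$. Combining these bounds with Lemma~\ref{lem:sparsifier} and $\mu(H_r)\le(1+\eps)|M_r|$, we get
\[
(1-48\eps)(1-4\eps)\,\mu_t\le(9/5+4\eps)(1+\eps)\big(|M^{\mathrm{out}}|+4\eps\mu_t\big).
\]
So $M^{\mathrm{out}}$ is $(9/5+O(\eps))$-approximate, and rescaling $\eps$ proves Theorem~\ref{thm:main}.

For $\eps=10^{-3}$, the inequality gives $0.94\,\mu_t\le1.806\,|M^{\mathrm{out}}|$, a ratio below $1.93$. Since $m^{1/4}\log m=O(m^{3/8})$, this proves Theorem~\ref{thm:rsw}.
\end{proof}

\end{document}
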